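\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Xdd}{{X^{[d]}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\slope}{sl}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\DDB}{{\mathbf D}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\EEE}{{\mathcal E}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\GGG}{{\mathcal G}}
\newcommand{\III}{{\mathcal I}}
\newcommand{\KKK}{{\mathcal K}}
\newcommand{\LLL}{{\mathcal L}}
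\newcommand{\NNN}{{\mathcal N}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\QQQ}{{\mathcal Q}}
\newcommand{\TTT}{{\mathcal T}}
\newcommand{\UUU}{{\mathcal U}}
\newcommand{\EXT}{{\mathcal E}xt}
\newcommand{\Lotimes}{\stackrel{\mathbf L}{\otimes}}
\renewcommand{\phi}{\varphi}

\title[Lagrangian fibrations via a slope inequality]
{Lagrangian fibrations on punctual Hilbert schemes of K3 surfaces
via a slope inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K3 surface whose Picard group is generated by a class of
degree $(2d-2)m^2$, where $d,m\geq 2$. Markushevich and Sawon showed that a
twisted Fourier--Mukai transform identifies the Hilbert scheme $\Xdd$
birationally with a moduli space of twisted sheaves supported on curves in
another K3 surface, so that $\Xdd$ has a rational Lagrangian fibration.
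Yoshioka showed that the identification is biregular. We give a short proof
of the biregular statement. It rests on an elementary bound for the slope of
the direct image of a one-parameter family of stable bundles, applied to one
family and to its dual.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The Hilbert scheme $\Xdd$ of $d$ points on a K3 surface $X$ is, by a theorem
of Beauville \cite{Beau}, an {\em irreducible symplectic variety}: it is
smooth, projective and simply connected, and its holomorphic 2-forms are the
multiples of a single nondegenerate one. The second cohomology of such a
variety carries the Bogomolov--Beauville form, which takes over the role of
the intersection form of a surface. Elliptic K3 surfaces are recognized by
the presence of a nonzero divisor class of square zero, and this led to the
conjecture that in any dimension such a class gives rise to a Lagrangian
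fibration on a suitable birational model.

Suppose that $\Pic X=\ZZ H$ and $H^2=(2d-2)m^2$ with $d,m\geq 2$. Then $\Xdd$
has a class $h-me$ of square zero. The conjecture was established in this
situation by Markushevich \cite{Ma} and, independently, by Sawon \cite{S},
after the cases $d=2$ and $(d,m)=(3,2)$ had been treated in \cite{HT} and
\cite{IR}. Both authors consider the K3 surface $M$ parametrizing the stable
bundles $\EEE_t$ on $X$ with Mukai vector $(m,H,(d-1)m)$. The main result of
\cite{Ma} (Theorem 4.3 and Corollary 4.4 there) says that the twisted
Fourier--Mukai transform from $X$ to $M$ induces a birational map from $\Xdd$
to a moduli space $V$ of rank-1 twisted sheaves on the curves of genus $d$ in
$M$. It says further that $V$ is irreducible symplectic, that the support map
$V\to\PP^d$ is a Lagrangian fibration in Jacobians, and that the resulting
map on $\Xdd$ is given by $|h-me|$. An argument of Yoshioka, included in
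\cite{S}, shows that the birational map is an isomorphism.

In this article we give a new proof of all these assertions, in the biregular
form (Theorem \ref{main}, Corollary \ref{system}). Here is its main step. The
transform of a sheaf $\LLL\in V$ back to $X$ has two cohomology sheaves,
$\KKK$ in degree 0 and $\QQQ$ in degree 1. Every nonzero subsheaf of $\KKK$
maps nontrivially to infinitely many of the stable bundles $\EEE_t$, so the
slope of $\KKK$ is strictly less than theirs. By duality, the slope of $\QQQ$
is strictly greater. In terms of the additive function $\delta=\rk-mc_1/H$,
this means that both $\delta(\KKK)$ and $-\delta(\QQQ)$ are nonnegative
integers, which vanish only if $\KKK=0$, respectively only if $\QQQ$ has
finite support. But the Mukai vector of the transform shows that their sum is
$\rk\KKK-\rk\QQQ=\pm1$. Hence the sign is plus, $\KKK\neq 0$, and $\QQQ$ has
finite support. It follows that the transform is the derived dual of an ideal
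sheaf.

The closest earlier proof is that of Yoshioka in \cite[Section 5]{S}. We owe
to it the idea of going from $V$ to $\Xdd$, and the use of a twisted degree
taking its least positive value is also due to Yoshioka \cite{Y-1}. That proof
works with twisted bundles on $M$. It uses the exact order of the Brauer class
to show that the bundles on $M$ corresponding to the points of $X$ are
slope-stable. It then proves that the kernel of the evaluation map from a sum
of such bundles to $\LLL$ is slope-stable, in order to bound the number of
summands by the method of \cite[Section 3]{Y-1}. The sign is obtained
separately in \cite{S}, from the orientation theorem of \cite{HS}. The count
described above replaces all these steps. Nor do we need the study of the
sections of $\EEE_t$, based in \cite{Ma} on Serre's construction and
Brill--Noether theory, or the theorem that moduli spaces of twisted sheaves
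are irreducible symplectic, which for $V$ comes out as a consequence. Besides
standard facts, we use only the Fourier--Mukai equivalence and the existence
of $V$ as a projective scheme, both of which underlie the very statement of
the theorem, and Matsushita's theorem, which says that the fibers are
Lagrangian. Strict slope bounds for Fourier--Mukai transforms are not new in
themselves; see \cite[Section 4.1]{Y-3} and \cite{Hu}. Our point is that for a
sheaf on a curve the bound follows directly from adjunction, and that together
with its dual it is all that is required.

There are also proofs which rely on Bridgeland stability conditions and
wall-crossing, due to Bayer--Macr\`\i\ \cite[Section 10]{BM-1} and
Qin--Sawon \cite{QS}. The existence of Lagrangian fibrations is known in much
greater generality by deeper methods \cite{BM-2}, \cite{Mar}, and the recent
preprints \cite{EM}, \cite{OAI} treat nef classes of square zero on arbitrary
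compact hyperk\"ahler manifolds.

Sections \ref{prelim} and \ref{twisted} fix the notation and state the results
that we quote. Section \ref{modspace} introduces $M$ and $V$; its content is
standard, and we include the short proofs. The new argument and the main
theorem are in Section \ref{fibration}.

\section{Preliminaries}\label{prelim}

Throughout, $X$ is a complex K3 surface with $\Pic X=\ZZ H$, $H$ ample, and
$d\geq 2$. Sheaves are coherent. We write $\FFF^*$ for the ordinary dual and
$\FFF^\vee$ for the derived dual. The Mukai vector of a sheaf on $X$ is
$v(\FFF)=(\rk\FFF,c_1(\FFF),\chi(\FFF)-\rk\FFF)\in H^*(X,\ZZ)$, and the Mukai
pairing on the cohomology of a K3 surface is
$$
\langle(r,D,s),(r',D',s')\rangle=D\cdot D'-rs'-r's .
$$
If $\FFF$ is simple, then Riemann--Roch and Serre duality give
\begin{equation}\label{RR}
\dim\Ext^1(\FFF,\FFF)=v(\FFF)^2+2 .
\end{equation}

Let $\Xi\subset X\times\Xdd$ be the universal subscheme and
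$\rho:X\times\Xdd\to\Xdd$ the projection. Denote by $h$ the divisor class on
$\Xdd$ induced by $H$, and by $e$ one half of the class of the divisor of
nonreduced subschemes. This is the normalization in which $e$ has
Bogomolov--Beauville square $-2(d-1)$, as in \cite{Ma}.

\begin{proposition}\label{hilb}
(i) $\Xdd$ is an irreducible symplectic variety of dimension $2d$, and
$\Pic\Xdd=\ZZ h\oplus\ZZ e$.

(ii) The map $\xi\mapsto\III_\xi$ identifies $\Xdd$ with the moduli space of
torsion-free sheaves on $X$ with Mukai vector $w=(1,0,1-d)$.

(iii) If $\EEE$ is a vector bundle on $X$ of rank $m$ with $c_1(\EEE)=H$, then
the tautological bundle $\EEE^{[d]}=\rho_*(\EEE\otimes\OOO_\Xi)$ has first
Chern class $h-me$.
\end{proposition}

\begin{proof}
See \cite{Beau}, \cite[Example 4.3.6]{HL} and \cite[Section 5]{EGL},
respectively.
\end{proof}

\begin{theorem}[Matsushita, \cite{Mat}]\label{matsushita}
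Let $V$ be an irreducible symplectic variety of dimension $2d$. Every
surjective morphism $V\to\PP^d$ with connected fibers is a Lagrangian
fibration, that is, the symplectic form restricts to zero on its generic
fiber.
\end{theorem}

For a sheaf $\FFF$ on $X$, define $c(\FFF)\in\ZZ$ by $c_1(\FFF)=c(\FFF)H$. The
{\em slope} of a nonzero torsion-free sheaf is $\slope\FFF=c(\FFF)/\rk\FFF$,
and $\FFF$ is {\em slope-stable} if all its nonzero subsheaves of smaller rank
have smaller slope. In this case $\FFF$ is simple and $\FFF^*$ is slope-stable.
The following fact is well known.

\begin{lemma}\label{schur}
Let $\GGG$ and $\EEE$ be slope-stable sheaves, with $\EEE$ locally free and
$\slope\GGG\geq\slope\EEE$. If there is a nonzero map $\GGG\to\EEE$, then
$\EEE\simeq\GGG^{**}$.
\end{lemma}

\begin{proof}
The image $\GGG'$ satisfies $\slope\GGG\leq\slope\GGG'\leq\slope\EEE$, so both
inequalities are equalities. By stability, $\GGG\simeq\GGG'$, and $\GGG'$ has
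the same rank and first Chern class as $\EEE$. Thus $\EEE/\GGG'$ has finite
support.
\end{proof}

\section{Twisted sheaves and their moduli}\label{twisted}

Let $M$ be a projective K3 surface and $\alpha\in\Br(M)$. An $\alpha$-twisted
sheaf is a collection of sheaves on an \'etale covering of $M$, with gluing
maps that satisfy the cocycle condition up to a fixed 2-cocycle representing
$\alpha$ (see \cite{Cal-1}). Its tensor product with an $\alpha^{-1}$-twisted
sheaf is an ordinary sheaf. We denote the bounded derived category of
$\alpha$-twisted sheaves by $\DDB(M,\alpha)$. A lifting $B\in H^2(M,\QQ)$ of
$\alpha$ determines a twisted Mukai vector $v_B$ (see \cite{HS}). It is
additive, its first component is the rank, it equals $(0,0,1)$ on the
structure sheaf of a point, and on a torsion sheaf its second component is the
class of the support, counted with multiplicities. Let $\pi_X$ and $\pi_M$ be
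the projections of $X\times M$.

\begin{theorem}[Mukai, C\u ald\u araru, Huybrechts--Stellari]\label{FM}
Let $v=(r,H,s)$ be an integral vector with $r>0$ and $v^2=0$. The moduli space
$M$ of stable sheaves on $X$ with Mukai vector $v$ is a projective K3 surface,
and for some $\alpha\in\Br(M)$ there is a $\pi_M^*\alpha^{-1}$-twisted
universal sheaf $\PPP$ on $X\times M$. For any such $\PPP$ and any lifting $B$
of $\alpha$, the functors
\begin{align*}
\Phi&:\DDB(X)\to\DDB(M,\alpha), &
\Phi(\GGG)&=\R\pi_{M*}(\PPP^\vee\Lotimes\pi_X^*\GGG),\\
\Psi&:\DDB(M,\alpha)\to\DDB(X), &
\Psi(\LLL)&=\R\pi_{X*}(\PPP\Lotimes\pi_M^*\LLL)
\end{align*}
have the following properties:

(i) $\Phi[2]$ and $\Psi$ are mutually inverse equivalences.

(ii) $\Phi$ induces an isometry $\phi:H^*(X,\ZZ)\to H^*(M,\ZZ)$ such that
$v_B(\Phi(\GGG))=\phi(v(\GGG))$ for all $\GGG$.

(iii) $\phi(v)=(0,0,1)$, and the $H^2$-component of $\phi$ gives a Hodge
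isometry $v^\perp/\ZZ v\simeq H^2(M,\ZZ)$.
\end{theorem}

\begin{proof}
See \cite{Mu}, \cite[Theorem 5.5.1]{Cal-1}, \cite{Cal-2} and \cite{HS}.
\end{proof}

\begin{theorem}[Simpson, Yoshioka]\label{moduli}
The semistable $\alpha$-twisted sheaves with a given twisted Mukai vector on a
polarized K3 surface have a projective coarse moduli scheme. Its Zariski
tangent space at a stable sheaf $\LLL$ is $\Ext^1(\LLL,\LLL)$.
\end{theorem}

\begin{proof}
The scheme is constructed as a quotient of an open subset of a Quot scheme in
\cite[Section 2]{Y-2}; see also \cite[Theorem 4.7]{Sim}. The tangent space is
found as in the untwisted case \cite[Section 4.5]{HL}.
\end{proof}

We recall two facts about families. First, a perfect complex on $Y\times T$
whose derived restrictions to all the closed fibers $Y\times\{\tau\}$ are
sheaves is itself a sheaf, flat over $T$ \cite[Lemma 4.3]{Br}. The relative
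versions of $\Phi$, $\Psi$ and the derived dual commute with base change. So
if a composition of these functors and shifts takes every member of a flat
family to a sheaf, then it takes the family to a flat family.

Second, a sheaf $\LLL$ on a smooth surface is pure of dimension 1 if and only
if it is locally the cokernel of an injective square matrix. The determinants
of these matrices generate the Fitting ideal of $\LLL$ and define a divisor
$C$, which we call the {\em support} of $\LLL$. If $C$ is integral, then
$\LLL$ is a torsion-free $\OOO_C$-module of rank 1. A flat family of such
sheaves has local presentations of the same kind, so their supports form a
flat family of divisors. All this is local and applies to twisted sheaves
without change.

\section{The moduli spaces $M$ and $V$}\label{modspace}

From now on $H^2=(2d-2)m^2$ with $m\geq 2$. We apply Theorem \ref{FM} to
$v=(m,H,(d-1)m)$ and keep its notation. For $t\in M$, let $\EEE_t$ be the
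corresponding sheaf on $X$.

\begin{lemma}\label{bundles}
Every $\EEE_t$ is slope-stable and locally free. In particular, $\PPP$ is
locally free.
\end{lemma}

\begin{proof}
The subsheaves of $\EEE_t$ have slope at most $1/m$, and a sheaf of rank less
than $m$ cannot have slope $1/m$. Hence $\EEE_t$ is slope-stable, and so is
$\EEE_t^{**}$. If $\ell$ is the length of $\EEE_t^{**}/\EEE_t$, then
$v(\EEE_t^{**})^2=-2m\ell$. As $m\geq 2$, formula (\ref{RR}) gives $\ell=0$.
\end{proof}

\begin{lemma}\label{picard}
$\Pic M$ is generated by an ample class $\hat H$ with $\hat H^2=2d-2$, and
$\phi(w)=\epsilon\cdot(0,\hat H,k)$ for some $\epsilon=\pm1$ and $k\in\ZZ$.
\end{lemma}

\begin{proof}
A vector $(r,cH,s)$ is orthogonal to $v$ if and only if $s=(d-1)(2mc-r)$, that
is, if and only if it equals $cv+(r-mc)w$. Thus $w$ generates the group of
integral $(1,1)$-classes of $v^\perp/\ZZ v$. Since $w^2=2d-2$, the lemma
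follows from Theorem \ref{FM}~(iii).
\end{proof}

All the curves of the linear system $|\hat H|\simeq\PP^d$ are therefore
integral. The system has no base points \cite{SD}, and its generic member is
smooth of genus $d$. Let $V$ be the moduli scheme of $\hat H$-semistable
$\alpha$-twisted sheaves $\LLL$ on $M$ with $v_B(\LLL)=(0,\hat H,k)$. A pure
sheaf with this Mukai vector is torsion-free of rank 1 on a curve from
$|\hat H|$, hence stable. So $V$ parametrizes exactly these sheaves and
coincides with its stable locus $M_{M,B}^{\hat H,s}(0,\hat H,k)$. Taking
supports defines a morphism
$$
f:V\longrightarrow|\hat H|\simeq\PP^d .
$$

\begin{lemma}\label{fibers}
For every smooth $C\in|\hat H|$ there is a bijective morphism from the
Jacobian $J(C)$ to the fiber of $f$ over $C$. Consequently, $f$ is surjective
and $\dim V\geq 2d$.
\end{lemma}

\begin{proof}
Since $\Br(C)=0$, there is an $\alpha$-twisted line bundle $\LLL_0$ on $C$,
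and any other is of the form $\LLL_0\otimes N$ for a unique $N\in\Pic C$. The
vector $v_B(\LLL_0)$ is integral by Theorem \ref{FM}, and
$v_B(\LLL_0\otimes N)=v_B(\LLL_0)+(0,0,\deg N)$. Hence we may choose $\LLL_0$
in $V$, and then $N\mapsto\LLL_0\otimes N$ is the required morphism.
\end{proof}

\section{Lagrangian fibration via a slope inequality}\label{fibration}

\begin{lemma}\label{slope}
Let $C$ be an integral projective curve, $p:X\times C\to X$ the projection,
and $\FFF$ a torsion-free sheaf on $X\times C$. Assume that the restrictions
$\FFF_t=\FFF|_{X\times\{t\}}$, for $t$ outside a finite subset of $C$, are
pairwise non-isomorphic slope-stable vector bundles of slope $\lambda$. Then
$p_*\FFF$ is either zero or torsion-free of slope strictly less than
$\lambda$.
\end{lemma}

\begin{proof}
The sheaf $p_*\FFF$ is torsion-free because $\FFF$ is. Suppose that it has a
nonzero subsheaf of slope $\geq\lambda$, and let $\GGG$ be one of least rank.
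Then $\GGG$ is slope-stable. The map $p^*\GGG\to\FFF$ adjoint to the inclusion
is nonzero, and as $\FFF$ is torsion-free, it is nonzero at the generic point
of $X\times C$. So its restriction $\GGG\to\FFF_t$ is nonzero for all but
finitely many $t$. By Lemma \ref{schur}, infinitely many of the $\FFF_t$ are
isomorphic to $\GGG^{**}$, a contradiction.
\end{proof}

\begin{proposition}\label{ideal}
We have $\epsilon=1$, and for every $\LLL\in V$ there is $\xi\in\Xdd$ such
that $\Psi(\LLL)^\vee\simeq\III_\xi$.
\end{proposition}

\begin{proof}
By Lemma \ref{fibers}, $V$ is nonempty. Take any $\LLL\in V$, and let $C$ be
its support. The ordinary sheaf $\FFF=\PPP\otimes\pi_M^*\LLL$ on $X\times C$
is flat over $X$. Since $C$ is a curve, $\Psi(\LLL)=\R\pi_{X*}\FFF$ is
represented by a complex of vector bundles $u:\UUU_0\to\UUU_1$ in degrees $0$
and $1$. Put
$$
\KKK=\ker u=\pi_{X*}\FFF,\qquad\QQQ=\coker u .
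$$
By Theorem \ref{FM} and Lemma \ref{picard},
\begin{equation}\label{class}
v(\KKK)-v(\QQQ)=\epsilon w=\epsilon\cdot(1,0,1-d).
\end{equation}

We have $\LLL^\vee=\LLL'[-1]$, where $\LLL'=\EXT^1(\LLL,\OOO_M)$ is locally
presented by the transposes of the matrices presenting $\LLL$. Thus $\LLL'$ is
an $\alpha^{-1}$-twisted torsion-free sheaf of rank 1 on $C$. Put
$\FFF'=\PPP^*\otimes\pi_M^*\LLL'$. As $\omega_M$ is trivial, relative duality
for $\pi_X$ gives
$$
\Psi(\LLL)^\vee\simeq\R\pi_{X*}(\FFF^\vee)[2]\simeq\R\pi_{X*}\FFF'[1],
$$
and taking the cohomology in degree $-1$ we get
$\QQQ^*=\ker u^*\simeq\pi_{X*}\FFF'$.

Both $\FFF$ and $\FFF'$ are torsion-free on $X\times C$, and their
restrictions over a smooth point $t\in C$ are $\EEE_t$ and $\EEE_t^*$. By
Lemmas \ref{bundles} and \ref{slope},
$$
\slope\KKK<\tfrac1m\ \text{ unless }\KKK=0,\qquad
\slope\QQQ^*<-\tfrac1m\ \text{ unless }\QQQ^*=0 .
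$$
Let us express this through the additive integer-valued function
$\delta(\GGG)=\rk\GGG-mc(\GGG)$. If $\TTT$ is the torsion subsheaf of $\QQQ$,
then $\delta(\QQQ)=\delta(\QQQ^{**})-mc(\TTT)$, and $c(\TTT)\geq0$ with
equality only if $\TTT$ has finite support. Therefore:

\smallskip
(a) $\delta(\KKK)\geq 0$, with equality only if $\KKK=0$;

(b) $\delta(\QQQ)\leq 0$, with equality only if $\QQQ$ has finite support.
\smallskip

\noindent
On the other hand, (\ref{class}) gives
\begin{equation}\label{count}
\delta(\KKK)-\delta(\QQQ)=\epsilon=\rk\KKK-\rk\QQQ .
\end{equation}
The left hand side is nonnegative, so $\epsilon=1$. The right hand side now
shows that $\KKK\neq0$, so $\delta(\KKK)\geq1$ by (a). This forces
$\delta(\QQQ)=0$, and by (b), $u$ is surjective outside a finite set.

It follows that $u^*:\UUU_1^*\to\UUU_0^*$ is injective, so that
$\Psi(\LLL)^\vee$ is the sheaf $\coker u^*$. This sheaf is locally free
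outside a finite set and has homological dimension at most 1, hence it is
torsion-free. Its Mukai vector is $w$, because dualizing only changes the sign
of $c_1$. Thus it is the ideal sheaf of a subscheme of length $d$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a K3 surface with $\Pic X=\ZZ H$, where $H$ is ample,
$H^2=(2d-2)m^2$ and $d,m\geq2$. Let $M$, $\alpha$, $B$, $\Phi$, $\phi$ be
associated with $v=(m,H,(d-1)m)$ as in Theorem \ref{FM}, let $\hat H$ be the
ample generator of $\Pic M$, and $w=(1,0,1-d)$.

(i) For every $\xi\in\Xdd$, the cohomology of $\Phi(\III_\xi^\vee)$ is
concentrated in degree $2$, where it is a torsion-free $\alpha$-twisted sheaf
$\LLL_\xi$ of rank $1$ on a curve $C_\xi\in|\hat H|$.

(ii) We have $\phi(w)=(0,\hat H,k)$ with $k\in\ZZ$, and $\xi\mapsto\LLL_\xi$
defines an isomorphism
$$
\mu:\Xdd\longrightarrow V=M_{M,B}^{\hat H,s}(0,\hat H,k).
$$
In particular, $V$ is an irreducible symplectic variety of dimension $2d$.

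(iii) Every sheaf from $V$ is supported on a curve from $|\hat H|$, and the
support map $f:V\to|\hat H|\simeq\PP^d$ is a Lagrangian fibration. Its fiber
over a generic curve $C$ is isomorphic to $J(C)$.
\end{theorem}

\begin{proof}
(i) By Proposition \ref{ideal} and the first fact on families recalled in
Section \ref{twisted}, the functor $\LLL\mapsto\Psi(\LLL)^\vee$ takes flat
families of sheaves from $V$ to flat families of torsion-free sheaves with
Mukai vector $w$. Hence it defines a morphism $\nu:V\to\Xdd$. This morphism is
injective, because $\Psi$ is an equivalence. It is then also surjective,
because $V$ is projective of dimension at least $2d$ and $\Xdd$ is irreducible
of dimension $2d$. So for every $\xi$ there is a unique $\LLL_\xi\in V$ with
$\III_\xi^\vee\simeq\Psi(\LLL_\xi)$, that is, with
$\Phi(\III_\xi^\vee)\simeq\LLL_\xi[-2]$.

(ii) The formula for $\phi(w)$ is the equality $\epsilon=1$. By (i), the
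relative version of $\Phi[2]$ takes $\III_\Xi^\vee$ to a flat family
$\widetilde\LLL$ on $M\times\Xdd$ with members $\LLL_\xi$. It defines a
morphism $\mu$ with $\nu\circ\mu=\id$, so $\mu$ is a bijective closed
embedding. The tangent space of $V$ at $\LLL_\xi$ is
$\Ext^1(\LLL_\xi,\LLL_\xi)\simeq\Ext^1(\III_\xi,\III_\xi)$, which has
dimension $2d$ by (\ref{RR}). Hence $V$ is smooth and $\mu$ is an isomorphism.

(iii) The morphism $f$ was defined in Section \ref{modspace}, and it is
surjective. Since $V$ is smooth, so is the generic fiber of $f$, and the
bijective morphism of Lemma \ref{fibers} onto this fiber is an isomorphism by
Zariski's Main Theorem. In particular, the generic fiber is connected. As
$\PP^d$ is normal, the Stein factorization shows that
$f_*\OOO_V=\OOO_{\PP^d}$ and that all the fibers are connected. It remains to
apply Theorem \ref{matsushita}.
\end{proof}

\begin{corollary}\label{system}
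Under the hypotheses of Theorem \ref{main}, we have
$$
C_\xi=\{t\in M\mid H^0(X,\EEE_t\otimes\III_\xi)\neq0\}
$$
for every $\xi\in\Xdd$. The map $\pi:\Xdd\to|\hat H|\simeq\PP^d$,
$\xi\mapsto C_\xi$, is a regular Lagrangian fibration with fiber $J(C)$ over a
generic curve $C$, and it is given by the complete linear system $|h-me|$.
\end{corollary}

\begin{proof}
Since $\pi=f\circ\mu$, we only have to identify $C_\xi$ and the linear system.
Fix $t\in M$, and let $\NNN$ be the derived restriction of $\widetilde\LLL$ to
$\{t\}\times\Xdd$. By base change and relative duality for $\rho$,
\begin{equation}\label{restriction}
\NNN\simeq\R\rho_*(\EEE_t^*\otimes\III_\Xi^\vee)[2]
\simeq\bigl(\R\rho_*(\EEE_t\otimes\III_\Xi)\bigr)^\vee .
\end{equation}
Restricting to the point $\xi$ and taking the cohomology in degree 0, we see
that the fiber of $\LLL_\xi$ at $t$ is dual to $H^0(\EEE_t\otimes\III_\xi)$.
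This gives the formula for $C_\xi$.

The curves through $t$ form a hyperplane $\Lambda\subset|\hat H|$. The support
of $\widetilde\LLL$ is the pullback of the universal curve over $|\hat H|$, so
it cuts out the divisor $\pi^*\Lambda$ on $\{t\}\times\Xdd$. Thus $\NNN$ is
locally the cokernel of a square matrix whose determinant is an equation of
$\pi^*\Lambda$, and $c_1(\NNN)=[\pi^*\Lambda]$. On the other hand,
(\ref{restriction}) and the exact triangle
$$
\R\rho_*(\EEE_t\otimes\III_\Xi)\longrightarrow
\R\Gamma(X,\EEE_t)\otimes\OOO_\Xdd\longrightarrow\EEE_t^{[d]}
$$
give $c_1(\NNN)=c_1(\EEE_t^{[d]})=h-me$. Hence
$\pi^*\OOO(1)\simeq\OOO(h-me)$. Finally, $\pi_*\OOO_\Xdd=\OOO_{\PP^d}$, so
every section of this line bundle comes from $\PP^d$.
\end{proof}

\begin{remark}
The hypothesis $m\geq2$ enters only through Lemma \ref{bundles}. For $m=1$ the
sheaves $\EEE_t$ are the twisted ideals $\III_x(H)$, $x\in X$. They all have
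the same double dual, so the proof of Lemma \ref{slope} breaks down. This is
as it should be, for in that case the map given by $|h-e|$ is not regular
\cite{Ma}.
\end{remark}

\end{document}
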